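\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Var}{Var}

\title{An Elementary Proof of the Non-Asymptotic\\ Chernoff Upper and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chernoff coefficient overestimates the Bayes error probability of a test between two product distributions. Zhou and Li determined the missing factor up to constants, for finite samples that need not be identically distributed. Their proof rests on the Berry--Esseen theorem and a series of Gaussian estimates. We give a short, self-contained proof of the same theorem that uses no normal approximation. Both bounds come from one identity of Stein, together with the inequalities of Cauchy--Schwarz and Jensen.
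\end{abstract}

\section{Introduction}

In \emph{symmetric hypothesis testing}, a sample is drawn from one of two equally likely densities $\varphi_0$ and $\varphi_1$, and we must say which. The smallest possible chance of a wrong answer is the \emph{Bayes error probability}. Since \cite{Che52}, its exponential decay has been described by the \emph{Chernoff information}
\[
D_{\alpha^*}(\varphi_0\|\varphi_1)=-\min_{\alpha\in(0,1)}\log\int\varphi_0^{1-\alpha}\varphi_1^{\alpha}\,d\mu .
\]
For $n$ observations, the lower bound of \cite{SGB67} matches this exponent up to a term of order $\sqrt n$. In the i.i.d.\ case the true prefactor has order $n^{-1/2}$, as in \cite{BR60}. Zhou and Li \cite[Theorem 2.1]{ZL18} proved a non-asymptotic version of this fact for independent observations, uniformly in $\alpha^*$, and applied it to community detection. That theorem is the subject of this paper.

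After a change of measure, the theorem says that a centered sum $S$ of independent variables, with variance $\sigma^2$, puts mass of order $1/\sigma$ near the origin. The usual way to see this is to compare $S$ with a Gaussian variable through the Berry--Esseen theorem; see Table~\ref{tab:compare}. We will instead compare the mass near the origin directly with $\E|S|/\sigma^2$. The upper bound then follows from $\E|S|\le\sigma$. That upper bound prevents $S$ from concentrating near $0$, so $\E|S|\ge\sigma/4$, and the same comparison gives the lower bound.

\begin{table}[h]
\centering\small
\caption{Tools used for bounds of this type.}\label{tab:compare}
\begin{tabular}{c|c|c|c}
\hline
paper & quantity & bounds & Berry--Esseen\\ \hline
\cite[Proposition 3.1]{CS04} & probability of an interval & upper & not needed\\ \hline
\cite[Lemma 47]{PPV10} & one-sided exponential moment & upper & needed\\ \hline
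\cite[Theorem 2.1]{ZL18} & Bayes error & upper and lower & needed\\ \hline
\cite[Lemma 3.4]{Nak19} & type-I/type-II trade-off & upper and lower & needed\\ \hline
this paper & Bayes error & upper and lower & not needed\\ \hline
\end{tabular}
\end{table}

The paper makes two contributions:
\begin{itemize}
\item[1.] We prove the theorem of Zhou and Li under its original hypotheses, without any central limit theorem, Fourier transform, Stein equation or Gaussian integral.
\item[2.] The threshold required for the lower bound becomes linear, instead of exponential, in the third moment constant. A short corollary removes it altogether.
\end{itemize}

Section~\ref{sec:chernoff} states the theorem, relates our argument to earlier ones and gives an example. The proofs are in Section~\ref{sec:proofs}.

\section{Non-asymptotic Chernoff upper and lower bounds}\label{sec:chernoff}

We first set up the testing problem in the notation of \cite{ZL18} and state the bounds. A Bernoulli example then shows how the constants must behave.

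\subsection{General cases}

For $j\in[n]$, let $\varphi_{0j}$ and $\varphi_{1j}$ be densities with respect to a $\sigma$-finite measure $\mu_j$; this covers both PDFs and PMFs. Let $\mu=\bigotimes_j\mu_j$ and $\varphi_z(x)=\prod_j\varphi_{zj}(x_j)$ for $z\in\{0,1\}$. Assume that both Kullback--Leibler divergences between $\varphi_0$ and $\varphi_1$ are positive and finite. The two distributions are then distinct and have a common support, on which we put $l=\varphi_0/\varphi_1$ and $l_j=\varphi_{0j}/\varphi_{1j}$. The best test selects the larger density, so the Bayes error probability $R$ satisfies
\[
2R=\eta(\varphi_0,\varphi_1):=\int\min(\varphi_0,\varphi_1)\,d\mu .
\]
For $\alpha\in(0,1)$, define
\[
D_\alpha:=-\log\int\varphi_0^{1-\alpha}\varphi_1^\alpha\,d\mu,\qquad
\varphi_\alpha:=e^{D_\alpha}\varphi_0^{1-\alpha}\varphi_1^\alpha,\qquad
g_\alpha(x):=\min(e^{\alpha x},e^{(\alpha-1)x}).
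\]
Since $\min(\varphi_0,\varphi_1)=\varphi_0^{1-\alpha}\varphi_1^\alpha\,g_\alpha(\log l)$, we have
\begin{equation}\label{eq:tilt}
\eta(\varphi_0,\varphi_1)=e^{-D_\alpha}\,\E_{Y\sim\varphi_\alpha}[g_\alpha(\log l(Y))].
\end{equation}
The density $\varphi_\alpha$ is a product, so the coordinates $Y_1,\dots,Y_n$ of $Y$ are independent.

\begin{theorem}[Zhou and Li]\label{thm:main}
Let $\alpha^*$ maximize $D_\alpha$ over $(0,1)$, let $Y\sim\varphi_{\alpha^*}$, and put
\[
Z_j:=\log l_j(Y_j)-\E[\log l_j(Y_j)],\qquad
\sigma^2=n\bar\sigma_n^2:=\sum_{j=1}^n\Var[Z_j],\qquad
\tau:=\sigma\alpha^*(1-\alpha^*).
\]
Suppose that $\sum_j\E|Z_j|^3\le C_1\sigma^2$. There are positive constants $C_2,C_3,C_4$, depending only on $C_1$, such that
\[
\E[g_{\alpha^*}(\log l(Y))]\le\frac{C_2}{\tau},
\qquad\text{and, if }\tau\ge C_3,\qquad
\E[g_{\alpha^*}(\log l(Y))]\ge\frac{C_4}{\tau}.
\]
Consequently,
\[
\frac{C_4}{\tau}\,e^{-D_{\alpha^*}}\le\eta(\varphi_0,\varphi_1)=2R\le\frac{C_2}{\tau}\,e^{-D_{\alpha^*}},
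\]
where only the left inequality requires $\tau\ge C_3$.
\end{theorem}

\begin{remark}\label{rem:constants}
Our proof gives $C_2=1+100C_1$, $C_3=20C_2$ and $C_4=3^{-600C_1}/20$. These numbers were chosen for easy arithmetic. The proof in \cite{ZL18} has better numerical coefficients in $C_2$ and $C_4$, while its $C_3$ grows exponentially in $C_1$. The labels of the constants are permuted in the last display of \cite[Theorem 2.1]{ZL18}; we keep those of its first two inequalities.
\end{remark}

If $\tau$ is replaced by $1+\tau$, no threshold is needed.

\begin{corollary}[all values of $\tau$]\label{cor:all}
If $\sum_j\E|Z_j|^3\le C_1\sigma^2$, then for some $c>0$ depending only on $C_1$,
\[
\frac{c}{1+\tau}\,e^{-D_{\alpha^*}}\le\eta(\varphi_0,\varphi_1)\le\frac{1+C_2}{1+\tau}\,e^{-D_{\alpha^*}}.
\]
\end{corollary}

{\bf Comparison with existing proofs.}
The change of measure \eqref{eq:tilt} and the centering in Lemma~\ref{lem:center} are classical, and \cite{ZL18} starts from them too. It then applies the Berry--Esseen theorem, whose error has the same order as the quantity being estimated. The lower bound is recovered by truncating an integral and expanding the normal distribution function at $0$ and at $\infty$. This deduction can be made much shorter by applying the Berry--Esseen theorem to one sufficiently long interval, as Nakibo\u{g}lu does in \cite[Lemma 3.4]{Nak19}. The work then lies in the Berry--Esseen theorem for non-identical summands. In the recent exposition \cite{Ver26}, that theorem takes either a smoothing inequality and estimates of characteristic functions, or smoothing, bounds on the solution of Stein's equation and an induction. Our proof needs none of these steps.

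The closest precursor of our argument is the concentration inequality of Chen and Shao \cite[Proposition 3.1]{CS04}, which develops an idea of Stein reported in \cite{HC78}. The kernel in Lemma~\ref{lem:main}, the decomposition \eqref{eq:split}, and the absorption of a supremum in part (a) all follow their proof. There they give an upper bound on the probability of an interval, as a first step towards a Berry--Esseen theorem. What we add is that this first step already suffices for both halves of Theorem~\ref{thm:main}. Our test functions are the powers of $g_\alpha$. They control their own derivatives, so no smoothing or truncation is required. The resulting estimate can be read in both directions, and Jensen's inequality carries the lower bound from small powers to $g_\alpha$ itself.

\subsection{An Example of Bernoulli Distribution}

Fix $b>0$ and $p=e^b/(1+e^b)$, and test $\mathrm{Bern}(p)$ against $\mathrm{Bern}(1-p)$ in every coordinate. Then $\alpha^*=1/2$ and $Z_j=\pm b$ with equal probability, so we can take $C_1=b$, and $\tau=b\sqrt n/4$. Let $S=\sum_jZ_j$. If $n$ is even, then $\P(S=0)\ge1/\sqrt{2n}$. If $n$ is odd, then $S/b$ is odd and takes each value with probability at most $1/\sqrt n$. Hence
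\[
\tau\,\E[g_{1/2}(S)]\ge\frac{b}{4\sqrt2}\quad(n\text{ even}),\qquad
\tau\,\E[g_{1/2}(S)]\le\frac b4\sum_{k\text{ odd}}e^{-|k|b/2}=\frac{b}{4\sinh(b/2)}\quad(n\text{ odd}).
\]
Thus the linear growth of $C_2$ and the exponential decay of $C_4$ in Remark~\ref{rem:constants} are unavoidable.

\section{Proofs of Section~\ref{sec:chernoff}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:center}
The maximizer $\alpha^*$ exists and is unique, $\log l(Y)=\sum_jZ_j$, and $0<\sigma<\infty$.
\end{lemma}

\begin{proof}
The moment generating function $\psi(\alpha)=\int\varphi_0\,l^{-\alpha}\,d\mu=e^{-D_\alpha}$ satisfies $\psi(0)=\psi(1)=1$. It is therefore continuous on $[0,1]$ and can be differentiated under the integral on $(0,1)$. It is strictly convex because $l$ is not almost everywhere $1$, so it has a unique minimizer $\alpha^*$, which is interior. At this point $\E[\log l(Y)]=-\psi'/\psi=0$ and $\sigma^2=\psi''/\psi\in(0,\infty)$.
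\end{proof}

\begin{lemma}\label{lem:main}
Let $S=\sum_jZ_j$ be a sum of independent centered variables with $\E S^2=\sigma^2\in(0,\infty)$ and $\sum_j\E|Z_j|^3\le C_1\sigma^2$. For $u,v\ge100C_1$, let $f(x)=\min(e^{x/u},e^{-x/v})$ and $w=u+v$. Then
\[
\text{\rm(a)}\quad\sup_x\E[f(S+x)]\le\frac{2w}{3\sigma};
\qquad\qquad
\text{\rm(b)}\quad\E[f(S)]\ge\frac{w}{20\sigma}\quad\text{if }\sigma\ge20w.
\]
\end{lemma}

\begin{proof}
Put $F(y)=\int_0^yf$, $h(x)=\E[f(S+x)]$ and $M=\sup h\le1$. Let $K_j(t)$ equal $|Z_j|$ when $t$ lies between $0$ and $Z_j$, and $0$ otherwise. Then $\int K_j=Z_j^2$ and $2\int|t|K_j=\int K_j^2=|Z_j|^3$. The $K_j$ are independent, so $K=\sum_jK_j$ satisfies
\begin{equation}\label{eq:kernel}
\int\E K(t)\,dt=\sigma^2,\qquad
\int|t|\,\E K(t)\,dt\le\frac{C_1\sigma^2}{2},\qquad
\int\Var[K(t)]\,dt\le C_1\sigma^2 .
\end{equation}
Since $Z_j$ is centered and independent of $S-Z_j$,
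\begin{align}
\E[SF(S+x)]
&=\sum_j\E\big[Z_j\big(F(S+x)-F(S+x-Z_j)\big)\big]
=\E\int f(S+x-t)K(t)\,dt\notag\\
&=\sigma^2h(x)+\int\big(h(x-t)-h(x)\big)\,\E K(t)\,dt\notag\\
&\qquad\qquad+\E\int f(S+x-t)\big(K(t)-\E K(t)\big)\,dt.\label{eq:split}
\end{align}
Integrating $|f'|\le f/(100C_1)$ gives $|h(x-t)-h(x)|\le M|t|/(100C_1)$. By \eqref{eq:kernel}, the second term in \eqref{eq:split} is thus at most $\sigma^2M/200$ in absolute value. We also have $\int f^2=w/2$ and $C_1\le w/200$, so Cauchy--Schwarz and \eqref{eq:kernel} bound the absolute value of the third term by $\sqrt{w/2}\,\sqrt{C_1\sigma^2}\le w\sigma/20$. Hence, for every $x$,
\begin{equation}\label{eq:key}
\Big|\,h(x)-\frac{\E[SF(S+x)]}{\sigma^2}\Big|\le\frac{M}{200}+\frac{w}{20\sigma}.
\end{equation}

(a) The values of $F$ lie in an interval of length $w$ and $\E S=0$, so $\E[SF(S+x)]\le w\E|S|/2\le w\sigma/2$. Taking the supremum in \eqref{eq:key} gives $M\le M/200+11w/(20\sigma)$, and so $M\le2w/(3\sigma)$.

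(b) Since $\sigma/4\ge100C_1$, part (a) also applies with both $u$ and $v$ replaced by $\sigma/4$. With Jensen's inequality it gives
\[
e^{-4\E|S|/\sigma}\le\E[e^{-4|S|/\sigma}]\le\frac13,
\qquad\text{so}\qquad \E|S|\ge\frac\sigma4 .
\]
For $y\ge0$, the inequality $se^{-s}\le1/e$ shows that $yF(y)=vy(1-e^{-y/v})\ge vy-w^2/e$. Likewise $yF(y)\ge u|y|-w^2/e$ for $y\le0$. The positive and negative parts of $S$ both have mean $\E|S|/2\ge\sigma/8$, so $\E[SF(S)]\ge w\sigma/8-w^2/e$. Now $w/e\le\sigma/50$, and \eqref{eq:key} and (a) yield
\[
h(0)\ge\Big(\frac18-\frac1{50}-\frac1{300}-\frac1{20}\Big)\frac w\sigma\ge\frac{w}{20\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\alpha=\alpha^*$ and $m=1+100C_1$. By Lemma~\ref{lem:center}, we can apply Lemma~\ref{lem:main} to $S=\log l(Y)$. For $r\ge m$, the function $g_\alpha^{1/r}$ is the function $f$ of that lemma with $u=r/\alpha$ and $v=r/(1-\alpha)$, and then $w/\sigma=r/\tau$. As $g_\alpha\le g_\alpha^{1/m}$, part (a) gives $\E[g_\alpha(S)]\le m/\tau$.

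Now let $\tau\ge20m$ and $W=g_\alpha(S)^{1/(2m)}$. Part (a) with $r=2m$ and part (b) with $r=m$ give
\[
\E W\le\frac{4m}{3\tau},\qquad \E W^2\ge\frac{m}{20\tau},\qquad\text{so}\qquad\frac{\E W^2}{\E W}\ge\frac1{27}.
\]
Jensen's inequality for $y\mapsto y^{2m-1}$, under the probability measure $W\,d\P/\E W$, shows that
\[
\E[g_\alpha(S)]=\E W^{2m}\ge\E W^2\Big(\frac{\E W^2}{\E W}\Big)^{2m-2}\ge\frac{3^{-600C_1}}{20\tau}.
\]
The bounds on $\eta(\varphi_0,\varphi_1)$ follow from \eqref{eq:tilt}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:all}}

Let $G=\E[g_{\alpha^*}(S)]$. Adding $G\le1$ and $\tau G\le C_2$ gives the upper bound. For the lower bound, by Theorem~\ref{thm:main} it suffices to bound $G$ below by a constant when $\tau<C_3$. If $\sigma\le4C_3$, then $G\ge\E[e^{-|S|}]\ge e^{-4C_3}$ by Jensen's inequality. Otherwise there is a $\beta$ between $\alpha^*$ and $1/2$ with $\sigma\beta(1-\beta)=C_3$. We have $\alpha^*\le2\beta$ and $1-\alpha^*\le2(1-\beta)$, so $g_{\alpha^*}\ge g_\beta^2$. The proof of the theorem used the choice of $\alpha^*$ only to center $S$, so it applies to $g_\beta$ with the same $S$. Therefore $G\ge(\E[g_\beta(S)])^2\ge(C_4/C_3)^2$. \qed

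\end{document}
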